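# A short proof of Nicaise's decay estimates for nonautonomous nonlinear damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicaise proved that exponential stability of a linearly damped skew-symmetric system yields energy decay rates for the same system with time-dependent nonlinear damping. His proof uses exact controllability, a duality argument and a comparison theorem for a nonautonomous ODE, and it treats three classes of coefficients separately. We prove all three estimates at once, in about a page, from one pointwise inequality and one completed square. The proof needs fewer hypotheses, gives explicit constants, and improves the estimate for growing coefficients.

## 1. The known theorem

### Setting

Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be real Hilbert spaces with dense continuous inclusions. Let $A\in\mathcal L(\mathcal V,\mathcal V')$ satisfy $\langle Av,v\rangle=0$ for all $v\in\mathcal V$. Let $(X_j,\mu_j)$, $1\le j\le J$, be measure spaces of finite positive measure, and put
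$$U=\prod_j L^2(X_j,\mu_j)^{N_j},\qquad |X|=\sum_j\mu_j(X_j),\qquad \mu=\min_j\mu_j(X_j).$$

Let $C\in\mathcal L(\mathcal V,U)$, and define $C^*:U\to\mathcal V'$ by $\langle C^*u,v\rangle=(u,Cv)$. The operator $C$ need not be bounded on $\mathcal H$, so boundary and pointwise damping are included. In [12], $A$ and $C$ are called $A_1$ and $I_U$. We write $\|\cdot\|$ for the norms of both $\mathcal H$ and $U$.

Consider the equation
$$x'+Ax+C^*f=0,\qquad y=Cx,\qquad f_j(t,\xi)=\alpha_j(t,\xi)\,g_j\big(y_j(t,\xi)\big).\tag{1}$$
The coefficients $\alpha_j:[0,\infty)\times X_j\to(0,\infty)$ are measurable and bounded on bounded time intervals. The maps $g_j:\mathbb R^{N_j}\to\mathbb R^{N_j}$ are Borel and satisfy
$$
\begin{aligned}
&v\cdot g_j(v)\ge0\quad\text{and}\quad |g_j(v)|\le M(1+|v|)&&\text{for all }v,\\
&v\cdot g_j(v)\ge m|v|^2&&\text{for }|v|\ge1,\\
&|v|^2+|g_j(v)|^2\le G\big(v\cdot g_j(v)\big)&&\text{for }|v|\le1.
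\end{aligned}\tag{2}
$$
Here $m,M>0$, and $G:[0,\infty)\to[0,\infty)$ is continuous, concave and strictly increasing, with $G(0)=0$.

A *solution* is a function $x\in C([0,\infty);\mathcal H)$ with values in $\mathcal V$ that, outside a countable set of times, is differentiable in $\mathcal H$ and satisfies (1). This includes the solutions considered in [12]. The energy is $E(t)=\frac12\|x(t)\|^2$. We discard the trivial case $E(0)=0$.

**Standing hypothesis.** The operator $-(A+C^*C)$, with domain
$$\mathcal D=\{v\in\mathcal V:(A+C^*C)v\in\mathcal H\},$$
generates a $C_0$-semigroup $S$ on $\mathcal H$ with $\|S(t)\|\le C_S e^{-\omega t}$ for some $\omega>0$.

Fix any $T>0$ and $q$ such that
$$\|S(T)\|\le q<1.$$
For example, take $T>\omega^{-1}\log C_S$ and $q=C_Se^{-\omega T}$.

Given $c>0$, define
$$\Gamma(r)=r+G(r),\qquad h=c\,\Gamma,\qquad \psi(e)=\int_e^{E(0)}\frac{dr}{h^{-1}(r)}.$$
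Since $0<h^{-1}(r)\le r/c$ for $r>0$, the function $\psi$ is a decreasing bijection from $(0,E(0)]$ onto $[0,\infty)$.

One case of the theorem also uses a scaling condition: for some $\delta\ge2$ and $C_G\ge1$,
$$\theta^2G(r)\le C_G\,G(\theta^\delta r)\qquad(\theta,r>0).\tag{3}$$

**Theorem A** (Nicaise [12, Theorems 4.5, 4.7 and 4.9]). *In each of the following cases there is $c>0$ such that every solution satisfies*
$$E(t)\le\psi^{-1}\Big(T\mu\int_T^t\beta(s)\,ds\Big)\qquad(t\ge T).$$

- **(I)** *The $\alpha_j$ are non-increasing in time and bounded by a constant $\tilde\alpha$. Here $\beta(s)=\inf_{j,\xi}\alpha_j(s,\xi)$, which is assumed positive.*
- **(II)** *The $\alpha_j$ are non-decreasing in time, (3) holds, and $\alpha_j(t,\xi)\ge c_0\bar\alpha(t)$ for some $c_0\in(0,1]$, where $\bar\alpha(t)=\sup_{j,\xi}\alpha_j(t,\xi)$. Here $\beta(s)=c_0\,\bar\alpha(s-T)\,\bar\alpha(s)^{-\delta}$.*
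- **(III)** *There are constants with $0<\alpha_0\le\alpha_j\le\tilde\alpha$. Here $\beta(s)=\alpha_0$.*

This is the main result of [12]. It is an estimate valid for every solution, so the preliminary existence results of that paper are neither used nor reproved here.

### Previous work

The only proof of Theorem A that I know is the original one. It has four parts.

1. Russell's principle, imported from [11], gives exact controllability with bounds on the control and on the output.
2. Liu's duality argument pairs $x$ with strong approximations of a backward controlled solution.
3. The space-time domain is split according to the size of $y$, and Jensen's inequality is applied, following Lasiecka and Tataru [8]. This is done separately for (I), (II) and (III).
4. A lemma imported from Daoulatli [4] compares the resulting recurrence with a nonautonomous ODE.

For autonomous damping, another established method compares the solution with solutions of linear problems. See Haraux [6] and Ammari–Tucsnak [3] for linear feedback, and Alabau-Boussouira–Ammari [1] and Alabau-Boussouira–Privat–Trélat [2] for nonlinear feedback. The recent papers [7, 9, 13] use related passivity estimates for time-independent feedback laws.

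## 2. What is new

The main contribution is a direct proof that uses none of the four parts above. It establishes the following stronger statement.

Put $L=1+(1+4M^2)/m$, and consider three alternative assumptions. Each comes with a function $\phi$ and a constant $K$.

| Case | Assumption | $\phi(a)$ | $K$ |
|---|---|---|---|
| (a) | $\alpha_j\le\tilde\alpha$ for all $j$ | $a$ | $L\max(1,\tilde\alpha^2)$ |
| (b) | $G$ satisfies (3) | $\min(a,a^{1-\delta})$ | $LC_G$ |
| (c) | $\lvert g_j(v)\rvert^2\le M'\,v\cdot g_j(v)$ for all $j,v$ | $\min(a,a^{-1})$ | $L+M'$ |

**Theorem B.** *Assume (a), (b) or (c). Let $b:[T,\infty)\to(0,\infty)$ be measurable, with*
$$b(s)\le\phi\big(\alpha_j(\tau,\xi)\big)\qquad\text{for all }j,\ \xi\in X_j,\ \tau\in[s-T,s].\tag{4}$$
*Let $\lambda>0$ and*
$$c\ge\frac{KT\,(|X|+\lambda)}{1-q^2}.\tag{5}$$
*Then every solution satisfies*
$$E(t)\le\psi^{-1}\Big(\lambda\int_T^t b(s)\,ds\Big)\qquad(t\ge T).$$

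Theorem B does not require the following assumptions of [12]:

- monotonicity or continuity of the $g_j$;
- monotonicity, continuity or mutual comparability of the $\alpha_j$;
- generation of a second semigroup by $A-C^*C$.

Case (c) is not needed for Theorem A. It costs one line and gives better rates for superlinear damping (Section 5).

The ingredients have precedents. The hypothesis involving $G$ comes from [8]. Step 2 below sharpens the comparison made in [2, Lemma 1] for bounded autonomous damping. We put the energy of the linear solution inside the derivative and complete the square exactly. This single identity replaces controllability and duality, even for unbounded $C$. In Step 3, choosing a parameter according to the current energy is in the spirit of [1, 2], and estimating increments of a function of the energy is a classical device for difference inequalities (compare Nakao [10]). No result from these papers is used in the proof.

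## 3. Proof of Theorem B

### Step 1. A pointwise inequality

Let $a$ be a value of $\alpha_j$, let $v\in\mathbb R^{N_j}$, and put $r=v\cdot g_j(v)$. We claim that
$$|v|^2+|a\,g_j(v)|^2\le K\,\Gamma\Big(\frac{ar}{\phi(a)}\Big).\tag{6}$$

If $|v|\ge1$, then $|g_j(v)|\le2M|v|$ and $|v|^2\le r/m$. Together with the last line of (2), this gives
$$|v|^2+|g_j(v)|^2\le L\,\Gamma(r)\qquad\text{for all }v.$$
So the left side of (6) is at most $L\max(1,a^2)\Gamma(r)$. This proves (6) in case (a), and in all cases when $a\le1$, since then $\phi(a)=a$.

Now let $a>1$. In case (b), $a/\phi(a)=a^\delta$, and (3) with $\delta\ge2$ gives $a^2\Gamma(r)\le C_G\Gamma(a^\delta r)$. In case (c), $a/\phi(a)=a^2$, and the left side of (6) is at most $L\Gamma(r)+M'a^2r\le K\Gamma(a^2r)$. This proves (6).

### Step 2. Completing a square

Since $\langle Aw,w\rangle=0$,
$$w'+Aw+C^*u=0\quad\Longrightarrow\quad\frac{d}{dt}\,\tfrac12\|w\|^2=-(Cw,u).\tag{7}$$
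In particular $E'=-(y,f)\le0$.

Fix $s\ge T$ and $z_0\in\mathcal D$. For $\tau\in[s-T,s]$ put $z(\tau)=S(\tau-s+T)z_0$, so that $z'+Az+C^*Cz=0$. Apply (7) to $(w,u)=(x-z,\,f-Cz)$ and to $(w,u)=(z,\,Cz)$:
$$
\begin{aligned}
\frac{d}{d\tau}\Big(\|x-z\|^2-\tfrac12\|z\|^2\Big)
&=-2(y-Cz,\,f-Cz)+\|Cz\|^2\\
&=\|y\|^2+\|f\|^2-\|y+f-Cz\|^2.
\end{aligned}
$$
Drop the last square and integrate over $[s-T,s]$. Since $\|x(s)-z(s)\|^2\ge0$ and $\|z(s)\|\le q\|z_0\|$, we get
$$\frac{1-q^2}{2}\|z_0\|^2-\|x(s-T)-z_0\|^2\le\int_{s-T}^s\big(\|y\|^2+\|f\|^2\big)\,d\tau.$$
As $\mathcal D$ is dense in $\mathcal H$, we may let $z_0\to x(s-T)$. Hence
$$(1-q^2)\,E(s-T)\le\int_{s-T}^s\big(\|y\|^2+\|f\|^2\big)\,d\tau.\tag{8}$$

### Step 3. Integration

Fix $t\ge T$. We may assume $E(t)>0$. For $s\in[T,t]$ put $\rho=h^{-1}(E(s-T))>0$, so that $E(s-T)=c\,\Gamma(\rho)$. For every $r\ge0$,
$$\Gamma(r)\le\Gamma(\rho)\,(1+r/\rho).$$
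This follows from monotonicity if $r\le\rho$, and from concavity and $\Gamma(0)=0$ if $r\ge\rho$. So (6) and (4) give, on $[s-T,s]\times X_j$,
$$|y_j|^2+|f_j|^2\le K\,\Gamma(\rho)\Big(1+\frac{y_j\cdot f_j}{\rho\,b(s)}\Big).$$
Insert this in (8), use $E'=-(y,f)$, and divide by $\Gamma(\rho)$:
$$(1-q^2)\,c\le K\Big(T|X|+\frac{E(s-T)-E(s)}{\rho\,b(s)}\Big).$$

Let $\Phi=\psi\circ E$, a nonnegative non-decreasing function on $[0,t]$. By (5) and the monotonicity of $h^{-1}$,
$$T\lambda\,b(s)\le\frac{E(s-T)-E(s)}{h^{-1}(E(s-T))}\le\int_{E(s)}^{E(s-T)}\frac{dr}{h^{-1}(r)}=\Phi(s)-\Phi(s-T).$$
Integrating over $s\in[T,t]$ gives
$$T\lambda\int_T^tb\le\int_{t-T}^t\Phi-\int_0^T\Phi\le T\,\Phi(t).$$
Thus $\psi(E(t))\ge\lambda\int_T^tb$. Since $\psi$ is decreasing, the theorem follows. ∎

## 4. Deduction of Theorem A

**Cases (I) and (III).** Apply Theorem B(a) with $b=\beta$ and $\lambda=T\mu$.

**Case (II).** Put $a_0=\min(1,c_0\bar\alpha(0))$. For $\tau\le s$, every value $a=\alpha_j(\tau,\xi)$ lies in $[a_0,\bar\alpha(s)]$. Therefore
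$$\phi(a)=\min(a^\delta,1)\,a^{1-\delta}\ge a_0^\delta\,\bar\alpha(s)^{1-\delta}=:b(s).$$
Theorem B(b) with $\lambda=T\mu a_0^{-\delta}$ gives
$$E(t)\le\psi^{-1}\Big(T\mu\int_T^t\bar\alpha(s)^{1-\delta}\,ds\Big).$$
This is at least as strong as (II), because $c_0\bar\alpha(s-T)\le\bar\alpha(s)$. ∎

## 5. Remarks

**The constant $c$.** Since $\mu\le|X|\le J\max_j\mu_j(X_j)$, formula (5) gives $c$ in terms of the quantities listed in [12], together with $J$ and, in case (II), $\delta$ and $C_G$. These last three are left implicit in the statements of [12], but they also enter the proofs there.

**The time $T$.** In [12], $T$ is a sufficiently large controllability time. Every such time is also allowed here. Indeed, for linear damping, [12, Lemma 4.3] reads $E(T)\le2D\,(E(0)-E(T))$, where $D$ depends only on $T$, $C_S$ and $\omega$. One may therefore take $q^2=2D/(1+2D)$. This observation serves only to compare the two statements.

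**A better rate.** Let $p>1$ and $\sigma>0$, and take
$$g_j(v)=v\min(1,|v|^{p-1}),\qquad \alpha_j=(1+t)^\sigma,\qquad G(r)=2r^{2/(p+1)}.$$
Then $\delta=p+1$, and $\psi^{-1}(R)=O(R^{-2/(p-1)})$ as $R\to\infty$. Theorem A(II) yields decay only for $\sigma\le1/p$; compare [12, Example 4.8]. Theorem B(c), with $M'=1$ and $b(s)=(1+s)^{-\sigma}$, yields decay for all $\sigma\le1$. For $\sigma<1$ it gives
$$E(t)=O\big(t^{-2(1-\sigma)/(p-1)}\big).$$

**Integrating the derivatives.** For locally absolutely continuous solutions, including those constructed in [12], Steps 2 and 3 use the ordinary fundamental theorem of calculus. For the full class defined in Section 1, use its classical extension [5, Chapter 9]: if a continuous real function on a compact interval is differentiable off a countable set, and its derivative is bounded above by an integrable function, then it is an indefinite Lebesgue integral of that derivative. This applies to $E$, since $E'\le0$. It applies in Step 2 whenever the right side of (8) is finite, and otherwise (8) is trivial.

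**Measurability.** Let $\iota:\mathcal V\to\mathcal H$ be the inclusion, with Hilbert adjoint $\iota^*$. The functions $t\mapsto(\iota^*\iota+1/n)^{-1}\iota^*\iota\,x(t)$ are continuous into $\mathcal V$. They converge pointwise to $x(t)$ in $\mathcal V$, because $\iota^*\iota$ is nonnegative and injective. Hence $y=Cx$ is strongly measurable, and the $y_j$ and $f_j$ have jointly measurable representatives.
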